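# Stable quadrupoles, octupoles and higher multipoles in multidimensional media with inhomogeneous defocusing nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a repulsive cubic nonlinearity with an anti-Gaussian strength, and no linear potential, supports spectrally stable multipoles at small chemical potential. These are two-dimensional (2D) modes with 2, 4, …, 16 lobes, and three-dimensional (3D) dipoles, quadrupoles and octupoles. For any larger even number of lobes in 2D, stability follows from a finite condition on Bessel zeros. The 2D quadrupoles and 3D octupoles were previously reported to be always unstable. The proof shows that a soliton of small norm builds its own hard wall, whose position depends logarithmically on the field. We also prove that all these modes are unstable at large chemical potential, and at every chemical potential if the nonlinearity grows algebraically.

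## I. Introduction

Multidimensional solitons are hard to stabilize in optics and in Bose–Einstein condensates [1]. Multipoles are especially fragile, because their out-of-phase lobes can exchange power.

One way to trap them is a defocusing nonlinearity whose strength grows faster than $r^D$ in dimension $D$ [2,3]. This scheme supports stable 1D multipoles and 2D vortices [2], as well as rotating vortex clusters [4]. Its Thomas–Fermi approximation (TFA) has been justified rigorously for ground states [5].

Driben, Dror, Malomed and Meier [6] studied 2D and 3D multipoles in this scheme numerically. They found the 2D dipole to be stable for chemical potentials $\mu<1.64$. They concluded that 2D quadrupoles and 3D octupoles are always unstable, although long-lived at small norms. They left 3D dipoles and quadrupoles open.

Stable 2D multipoles of higher order have been found numerically with external confinement, such as annular [7] and harmonic [8] potentials. Closest to our mechanism is the work of Fibich and Shpigelman [9], whose computations show that necklaces in a focusing medium bounded by a reflecting wall are stable at low power.

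Our aim is to establish stability analytically, in the model of Ref. [6], where no wall or potential is imposed. We prove the following results.

1. For the anti-Gaussian profile, the **3D dipole, quadrupole and octupole**, and the **2D multipoles with $2m$ lobes, $m\le8$**, are spectrally stable in intervals $0<\mu<\mu_0$. The same holds for every $m$ that satisfies condition (23).
2. For this profile, all these multipoles, with any $m$ in 2D, are unstable at large $\mu$.
3. For algebraic profiles, they are unstable at every $\mu>0$.

The first result overturns the conclusion of Ref. [6] for quadrupoles and octupoles at small $\mu$. No simulations are used.

## II. The governing equations

We consider the Gross–Pitaevskii equation
$$i\psi_t=-\nabla^2\psi+\sigma(r)|\psi|^2\psi, \tag{1}$$
with $\sigma=\exp(r^2/2)$, as in Ref. [6]. The algebraic profile, $\sigma=1+r^\alpha$ with $\alpha>D$, enters only at the start of Sec. III A and in Sec. VI. Real stationary states $\psi=e^{-i\mu t}U$, with norm $N=\int U^2$, obey
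$$\mu U=-\nabla^2U+\sigma U^3. \tag{2}$$

The species are labeled by harmonic polynomials of degree $l=m+\tau$,
$$P=z^\tau\,\mathrm{Im}(x+iy)^m. \tag{3}$$
In 2D, $\tau=0$ and $m\ge1$ is arbitrary. In 3D we take $P\propto y$, $xy$ and $xyz$, for the dipole, quadrupole and octupole. Let $K$ be the lobe $0<\varphi<\pi/m$, with $z>0$ if $\tau=1$. A *multipole* is a solution of finite norm and energy that is positive in $K$ and odd across each nodal plane of $P$. In 2D, "plane" means line.

Perturbations of the real and imaginary parts of the field, proportional to $e^{\lambda t}$, satisfy
$$\lambda p=L_-q,\qquad \lambda q=-L_+p, \tag{4}$$
$$L_-=-\nabla^2+V-\mu,\qquad L_+=-\nabla^2+3V-\mu,\qquad V=\sigma U^2. \tag{5}$$
The quadratic forms $Q_\pm$ of $L_\pm$ are defined on $X=\{v\in H^1:\int V|v|^2<\infty\}$. The multipole is *spectrally stable* if the spectrum of problem (4) on $X\times X$ is purely imaginary. No symmetry is imposed on the perturbations.

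Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $C,c$ are positive constants.

## III. Multipoles: Exact properties and the hard-wall limit

### A. Existence, uniqueness and the effective potential

For either profile, we minimize
$$F[v]=\int_K\left(|\nabla v|^2-\mu v^2+\tfrac12\sigma v^4\right)$$
over $H^1_0(K)$. On any region, $\int v^2\le(\int\sigma v^4)^{1/2}(\int\sigma^{-1})^{1/2}$. Since $\sigma^{-1}$ is integrable, $F$ is coercive and no norm escapes to infinity, so a minimizer exists. The minimum is negative, because $K$ contains arbitrarily large balls. The modulus of the minimizer is positive in $K$, and its odd continuation is a multipole.

Uniqueness follows in the manner of Ref. [10]. Any multipole satisfies $L_-U=0$. Hence
$$Q_-[v]=\int U^2|\nabla(v/U)|^2\ge0 \tag{6}$$
for $v\in C_c^\infty(K)$, and by closure $Q_-\ge0$ on all $v\in X$ supported in $\overline K$. Moreover,
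$$F[v]-F[U]=Q_-[v]+\tfrac12\int_K\sigma(v^2-U^2)^2,\qquad F[U]=-\tfrac12\int_K\sigma U^4. \tag{7}$$
Thus *there is exactly one multipole of each species for every $\mu>0$*. It inherits the symmetries of $P$.

We also need a bound of the Keller–Osserman type [11]. In a ball of radius $\rho$ about $\mathbf r_0$, put $\eta=\rho^2-|\mathbf r-\mathbf r_0|^2$. At the maximum of $\eta|U|$, Eq. (2) gives
$$\eta^2(\sigma U^2-\mu)\le2|\nabla\eta|^2+2D\eta\le8\rho^2.$$
Therefore
$$U^2(\mathbf r_0)\,\min_{\rm ball}\sigma\le\mu+8/\rho^2. \tag{8}$$

We now specialize to the anti-Gaussian profile. Taking $\rho=1/(1+r_0)$ gives $V\le C(1+\mu+r^2)$, so $U$ and its derivatives have Gaussian decay.

The potential $V$ is even across the mirror planes $\varphi\in(\pi/2m)\mathbb Z$ and, in 3D, $z=0$. They divide space into copies of the cell $K_0=\{0<\varphi<\pi/2m,\ z>0\}$. Let $\mathbf e$ point along an edge of $K_0$. Differentiating Eq. (2) gives
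$$(L_++1)\zeta=\tfrac12(\mathbf e\cdot\mathbf r)U,\qquad \zeta\equiv\mathbf e\cdot\nabla U+\tfrac12(\mathbf e\cdot\mathbf r)U. \tag{9}$$

Consider this equation in $K\cap\{\mathbf e\cdot\mathbf r>0\}$, where its right-hand side is positive. On $\partial K$ we have $\zeta\ge0$, because $K$ is a convex cone and $\mathbf e\in\overline K$. The plane $\mathbf e\cdot\mathbf r=0$ cuts $K$ only when $U$ is even across it, and then $\zeta=0$ on it. Testing Eq. (9) with the negative part of $\zeta$ and using Eq. (6) yields $\zeta\ge0$. Since $\mathbf e\cdot\nabla V=2\sigma U\zeta$, the potential is monotone:
$$V(\mathbf r+\mathbf a)\ge V(\mathbf r)\qquad\text{for }\mathbf r,\mathbf a\in\overline{K_0}. \tag{10}$$

Let $d$ be the distance to the mirror planes. The part of $K_0$ with $d\ge\delta$ is a shifted cell, $\mathbf r_\delta+\overline{K_0}$, and $V\to\infty$ at infinity within it. To see this, suppose that $V(\mathbf r_n)\le M$ along an unbounded sequence there. Fix a ball $B'\subset K_0$ lying within $\delta/2$ of the origin. On $\mathbf r_n-B'$, Eq. (10) gives $0<V(\mathbf r_{\delta/2})\le V\le M$. On the concentric ball of half the radius, Harnack's inequality bounds $\max U/\min U$, whereas $\max\sigma/\min\sigma\to\infty$. This contradicts the two-sided bound on $V$.

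Near the mirror planes, the 1D Sobolev inequality in the normal direction gives
$$\int_{d<\delta}|v|^2\le C\delta\,\|v\|\,\|\nabla v\|. \tag{11}$$
Hence $X$ is compactly embedded in $L^2$. If $L_\pm$ are replaced by $L_\pm+\mu+1$, the operator in Eq. (4) becomes skew-adjoint in the associated energy norm, with a compact inverse. The replacement is a bounded perturbation, so the spectrum of problem (4) consists of eigenvalues only.

### B. The limit of small $\mu$

Let $j_{\nu,n}$ be the positive zeros of $J_\nu$. Put $\nu=l+D/2-1$ and $\Lambda=j_{\nu,1}^2$. We rescale as follows:
$$R=\sqrt{\Lambda/\mu},\qquad\epsilon=2/R^2,\qquad U(R\mathbf r)=\tfrac14R^3e^{-R^2/4}u(\mathbf r). \tag{12}$$
With $s=(r-1)/\epsilon$, Eq. (2) becomes
$$\Lambda u=-\nabla^2u+\sigma_\epsilon u^3,\qquad\sigma_\epsilon=\epsilon^{-4}e^{s(1+r)}. \tag{13}$$
Through Sec. V, all quantities refer to Eq. (13), so that $V=\sigma_\epsilon u^2$, and constants do not depend on $\epsilon$. The upper bound on $V$ reads
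$$\epsilon^2V\le C(1+r^2),\qquad|u|\le C\epsilon(1+r)e^{-s(1+r)/2}. \tag{14}$$

Let $B$ be the unit ball, $\mathbf n=\mathbf r/r$, and $\oint$ the integral over the unit sphere. For a spherical harmonic $Z$ of degree $l$ with $\oint Z^2=1$, define
$$\phi_Z=f(r)Z(\mathbf n),\qquad f\propto r^{1-D/2}J_\nu(\sqrt\Lambda\,r),\qquad f'(1)=-1.$$
Let $Y$ be the normalized restriction of $P$ to the sphere, and put $\phi=\phi_Y$.

**The field is bounded.** Green's formula gives $\int_B\sigma_\epsilon u^3\phi=\oint uY\le C\epsilon$. The integrand is nonnegative, and $u\phi\ge c\epsilon\,uP$ for $s<-1$. The region $s<-1$ therefore contributes $O(1)$ to $\int\sigma_\epsilon u^3P$. By Eq. (14), so does the region $s\ge-1$. Since $P$ is harmonic,
$$\Lambda\int|uP|=\int\sigma_\epsilon u^3P\le C.$$
Next, $-\nabla^2|u|\le\Lambda|u|$, so the mean-value inequality gives, for any $\eta>0$,
$$\|u\|_\infty\le C\epsilon+C\int_{r<2}|u|\le C\epsilon+C/\eta+C\,\big|\{r<2,\ |P|<\eta\}\big|\,\|u\|_\infty.$$
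A small fixed $\eta$ yields $\|u\|_\infty\le C$. Comparison with $C(1-r^2+\epsilon)$ then gives, in $B$,
$$|u|\le C\epsilon(1+|s|),\qquad\epsilon^2V\le C(1+|s|)^2e^{s}. \tag{15}$$

**The interior is linear.** By Eq. (15), $\sigma_\epsilon|u|^3\le C\nabla^2(\epsilon e^{s(1+r)/4})$ in $B$. Let $G$ be the Dirichlet Green operator of $B$. The maximum principle and Eq. (14) give $u-\Lambda Gu=O(\epsilon)$ uniformly. On continuous functions that are odd across the nodal planes, $G$ is compact and the kernel of $1-\Lambda G$ is spanned by $\phi$. Hence
$$u=A_\epsilon\phi+O(\epsilon)\quad\text{uniformly in }B. \tag{16}$$
The numbers $A_\epsilon$ are bounded. We pass to a subsequence with $A_\epsilon\to A\ge0$.

**The wall has a universal profile.** Let $\mathbf n_\epsilon\to\mathbf n$ on the sphere. By elliptic estimates, $\epsilon^{-1}u(\mathbf n_\epsilon+\epsilon\boldsymbol\xi)$ has local limits $w$. With $s=\boldsymbol\xi\cdot\mathbf n$ and $a=AY(\mathbf n)$, they obey
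$$\nabla^2w=e^{2s}w^3,\qquad w=-as+O(1)\ \ (s\le0),\qquad w=O(e^{-s})\ \ (s\ge0). \tag{17}$$
For two such solutions, $|w_1-w_2|$ is bounded and subharmonic, and it tends to zero uniformly as $s\to+\infty$. The Phragmén–Lindelöf principle in half-spaces gives $w_1=w_2$. Thus $w$ depends only on $s$ and $a$, and $w=0$ if $a=0$. It follows that $u/\epsilon\to w$ uniformly in $\mathbf n$ for bounded $s$.

To exclude $A=0$, use the trial function $t\phi(\mathbf r/(1+\epsilon))$, set to zero for $r>1+\epsilon$. It has $F\le\epsilon(-ct^2+Ct^4)$, so Eq. (7) implies $\int\sigma_\epsilon u^4\ge c\epsilon$. If $A=0$, dominated convergence with Eqs. (14) and (15) would make this integral $o(\epsilon)$.

Hence $A>0$, and problem (17) has a nonzero solution. By its scaling symmetry and uniqueness,
$$w=aW(s+\ln|a|), \tag{18}$$
where $W>0$ is the solution with $a=1$. Integrating $W''=e^{2s}W^3$ gives $W=\beta-s+o(1)$ as $s\to-\infty$, with a constant $\beta$. The remainder and its derivatives decay exponentially, as do $W$ and its derivatives at $s\to+\infty$. The wall thus sits at $s=\beta-\ln|a|$.

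**The amplitude is determined.** Since $(\nabla^2+\Lambda)\phi=0$ in all space, $\int\sigma_\epsilon u^3\phi=0$. We divide by $\epsilon$ and pass to the limit, using $\phi/\epsilon\to-sY$ and $\int sw''ds=a(\beta-\ln|a|)$. The result is
$$\ln A=\beta-\oint Y^2\ln|Y|. \tag{19}$$
In particular, $A$ does not depend on the subsequence. As $\int_B\phi^2=1/(2\Lambda)$, the norm in the original units is
$$N=\frac{A^2+o(1)}{32\Lambda}\left(\frac\Lambda\mu\right)^{3+D/2}e^{-\Lambda/2\mu}. \tag{20}$$

Equation (16) can be compared with the data of Ref. [6]. In the original units, it places the amplitude maxima of the 2D dipole, 2D quadrupole and 3D octupole at $r\sqrt\mu\to1.841$, $3.054$ and $4.514$. At $\mu=2$ these limits give $r=1.30$, $2.16$ and $3.19$. Reference [6] reports $1.37$, $2.2$ and $3.46$, while its TFA gives $1.13$, $1.8$ and $2.75$.

### C. Confinement of perturbations

By Eq. (18), $V\ge c_\delta\epsilon^{-2}$ on the part of the unit sphere with $d\ge\delta$. Monotonicity (10) extends this bound to all $r\ge1$ with $d\ge\delta$. Together with Eq. (11) and Rellich's theorem, this gives the following compactness property.

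*If $\|v_\epsilon\|$ and $Q_-[v_\epsilon]$ are bounded as $\epsilon\to0$, a subsequence converges in $L^2(\mathbb R^D)$, and weakly in $H^1$, to an element of $H^1_0(B)$.*

Let $T=-\nabla^2-\Lambda$ in $B$, with the Dirichlet condition. By Eq. (15), $V\to0$ locally uniformly in $B$. The min–max principle now shows that the $k$-th eigenvalue of $L_\pm$ tends to that of $T$, in each symmetry class. Upper bounds come from test functions in $C_c^\infty(B)$, and lower bounds from compactness. Eigenfunctions converge for simple eigenvalues.

## IV. Stability of 2D multipoles

### A. A criterion valid in both dimensions

We use the standard idea that an unstable mode has zero energy (see, e.g., Ref. [12]). Fix a symmetry class of perturbations, and assume the following in that class.

- **(a)** $T$ has no pair of eigenvalues $\pm\Omega$ with $\Omega\ne0$.
- **(b)** Either $\ker T=0$, or $\ker T$ is one-dimensional and the eigenvalues $E_\pm$ of $L_\pm$ that tend to zero obey $E_+E_-\ge0$ for small $\epsilon$.

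We show that, for small $\epsilon$, all eigenvalues $\lambda$ in this class are imaginary.

Suppose instead that $\mathrm{Re}\,\lambda\ne0$ along a sequence $\epsilon\to0$, and normalize $\|p\|^2+\|q\|^2=1$. Equation (4) gives
$$Q_-[q]=\lambda\langle p,q\rangle,\qquad Q_+[p]+Q_-[q]=2i\lambda\,\mathrm{Im}\langle p,q\rangle. \tag{21}$$
The left-hand sides are real. Hence $\mathrm{Im}\langle p,q\rangle=0$ and $Q_+[p]+Q_-[q]=0$.

By Sec. III C, a subsequence of $(p,q)$ converges to a nonzero pair $(p_0,q_0)$ in $H^1_0(B)$. Testing Eq. (4) with functions in $C_c^\infty(B)$ shows that $\lambda$ is bounded. Any limit $\lambda_0$ satisfies
$$T(p_0\pm iq_0)=\pm i\lambda_0(p_0\pm iq_0).$$
The two functions $p_0\pm iq_0$ have equal norms, because $\langle p_0,q_0\rangle$ is real. Both are therefore nonzero. Assumption (a) forces $\lambda_0=0$ and $p_0,q_0\in\ker T$. This is already a contradiction if $\ker T=0$.

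Otherwise, let $v_\pm$ be real unit eigenfunctions for $E_\pm$, converging to the same unit vector $v_0\in\ker T$. Then
$$\lambda\langle p,v_-\rangle=E_-\langle q,v_-\rangle,\qquad\lambda\langle q,v_+\rangle=-E_+\langle p,v_+\rangle. \tag{22}$$
Assume $q_0\ne0$; the case $p_0\ne0$ is symmetric. The second relation gives $|\lambda|\le C|E_+|\,\|p\|$, so $\|L_+p\|=|\lambda|\,\|q\|=o(\|p\|)$. The other eigenvalues of $L_+$ stay away from zero. Hence both $p/\|p\|$ and $q/\|q\|$ approach the line spanned by $v_0$.

In particular, $\langle p,q\rangle$ is real and nonzero, so $\lambda$ is real by Eq. (21). Multiplying the relations (22) gives
$$0<\lambda^2=-E_+E_-\,[1+o(1)],$$
which contradicts (b). This proves the criterion.

### B. Application to $2m$ lobes

In 2D, $V$ is invariant under rotation by $\pi/m$. Perturbations split into classes $k=0,\dots,m$, built of harmonics $e^{ik'\varphi}$ with $k'\equiv\pm k\pmod{2m}$. The eigenvalues of $T$ are $j_{|k'|,n}^2-j_{m,1}^2$.

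For $k=m$ we have $T\ge0$, so (a) holds. This class splits into sine and cosine parts, each with a one-dimensional kernel. In the first, $L_-u=0$ gives $E_-=0$. In the second, $L_+\partial_\varphi u=0$ gives $E_+=0$. Thus (b) holds.

For $k<m$, either $|k'|=k$ or $|k'|\ge2m-k$. Elbert and Laforgia [13] proved that $j_{\nu,1}^2$ is convex in $\nu\ge0$. The convexity is strict, since this function is analytic and not affine. Hence
$$j_{k,1}^2+j_{2m-k,1}^2>2j_{m,1}^2.$$
Two eigenvalues of $T$ can therefore sum to zero only if both have $|k'|=k$. We conclude that *the multipole with $2m$ lobes is spectrally stable at small $\mu$ whenever*
$$j_{k,n}^2+j_{k,n'}^2\ne2j_{m,1}^2\qquad\text{for all }0\le k<m,\ \ n,n'\ge1. \tag{23}$$

For each $m$, only finitely many zeros are involved. The table lists all $j_{k,n}^2<300$ for $k\le8$, obtained from Ref. [14]. Its last column is the sum of two entries of a single earlier row, possibly equal, that is closest to $2j_{k,1}^2$.

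| $k$ | $j_{k,n}^2$ | $2j_{k,1}^2$ | closest sum |
|---|---|---|---|
| 0 | 5.78, 30.47, 74.89, 139.04, 222.93 | – | – |
| 1 | 14.68, 49.22, 103.50, 177.52, 271.28 | 29.36 | 36.25 |
| 2 | 26.37, 70.85, 135.02, 218.92 | 52.75 | 60.94 |
| 3 | 40.71, 95.28, 169.40, 263.20 | 81.41 | 80.67 |
| 4 | 57.58, 122.43, 206.57 | 115.17 | 118.18 |
| 5 | 76.94, 152.24, 246.50 | 153.88 | 152.72 |
| 6 | 98.73, 184.67, 289.13 | 197.45 | 192.20 |
| 7 | 122.91, 219.67 | 245.82 | 245.29 |
| 8 | 149.45, 257.21 | 298.91 | 297.82 |

Every gap exceeds $0.5$, far above the rounding error. Thus Eq. (23) holds for $m\le8$, which proves result 1 in 2D.

## V. Stability of 3D dipoles, quadrupoles and octupoles

### A. Resonances and symmetry modes

The Dirichlet eigenvalues of the unit ball below $98$ are [14], with the angular momentum as a subscript,
$$9.87_0,\ \ 20.19_1,\ \ 33.22_2,\ \ 39.48_0,\ \ 48.83_3,\ \ 59.68_1,\ \ 66.95_4,\ \ 82.72_2,\ \ 87.53_5,\ \ 88.83_0.$$
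Reflecting the eigenvalues below $\Lambda$ about $\Lambda$ gives:

- $30.51$ for the dipole;
- $56.57$ and $46.24$ for the quadrupole;
- $87.79$, $77.47$, $64.44$ and $58.18$ for the octupole.

None of these is in the list, so (a) holds in every class.

The kernel of $T$ consists of the functions $\phi_Z$, which we identify by their harmonic polynomials:

| Multipole | phase mode | rotation modes | remaining modes |
|---|---|---|---|
| dipole | $y$ | $x,\ z$ | none |
| quadrupole | $xy$ | $xz,\ yz,\ x^2-y^2$ | $3z^2-r^2$ |
| octupole | $xyz$ | $z(x^2-y^2)$ and cyclic | $z(5z^2-3r^2)$ and cyclic |

We classify perturbations by their parities in $x$, $y$ and $z$. Where two listed modes share these parities, they differ in parity under an exchange of two coordinates that preserves $V$. Each class then contains at most one listed mode.

Phase modes have $E_-=0$. Rotation modes have $E_+=0$, since the corresponding angular derivatives of $u$ are nonzero by Eq. (16). The dipole is therefore stable. For the other two species, symmetry leaves just one class to examine.

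### B. The remaining modes

We show that $E_+<0$ in that class. Since $L_-\le L_+$, this implies $E_-\le E_+<0$, and hence (b).

Let $Z$ be the normalized harmonic in question, and put $s_-=\max(-s,0)$. Where $Y\ne0$, define
$$\dot w=\partial_aw=(W+W')(s+\ln|a|),\qquad g=\dot w-s_-.$$
Then $\dot w''=3e^{2s}w^2\dot w$. The function $g$ tends to $\beta-1-\ln|a|$ as $s\to-\infty$, and decays exponentially as $s\to+\infty$.

Choose a smooth cutoff $0\le\theta\le1$ that depends only on $|Y|$ and vanishes near $Y=0$. Choose also $h\in C_c^\infty(\frac12,\frac32)$, equal to one near $r=1$. Our trial function is
$$\chi=\phi_Z\mathbf 1_B+\epsilon\,h(r)\,\theta Z\,g(s,\mathbf n). \tag{24}$$

In $\int(|\nabla\chi|^2-\Lambda\chi^2)$, the first term of $\chi$ alone contributes zero. By Green's formula, the cross term equals $-2\epsilon\oint Z^2\theta g(0)$. The second term contributes $\epsilon\oint Z^2\theta^2\int g'^2ds+o(\epsilon)$. The potential term converges by Eqs. (14) and (15). Altogether,
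$$\frac{Q_+[\chi]}\epsilon\to\oint Z^2I[\theta g],\qquad I[v]=\int\left[v'^2+3e^{2s}w^2(s_-+v)^2\right]ds-2v(0). \tag{25}$$

Integrating by parts, with $g''=\dot w''-\delta(s)$, we find
$$I[g]=\int_{-\infty}^0(-s)\dot w''\,ds-g(0)=1-\beta+\ln|a|.$$
By convexity, $I[\theta g]\le\theta I[g]+(1-\theta)I[0]$. Here $I[0]$ is bounded in $\mathbf n$ by Eq. (15), and $\ln|Y|$ is integrable. As $\theta\to1$ almost everywhere, the resulting upper bound on the limit (25) tends to $\oint Z^2I[g]$. By Eq. (19), this equals
$$\gamma=1+\oint(Z^2-Y^2)\ln|Y|. \tag{26}$$
The unknown constant $\beta$ has cancelled.

To evaluate $\gamma$, let $S_n=\sum_{k=1}^n(2k-1)^{-1}$. Differentiating the beta integral shows that, on the sphere with weight $x^{2i}y^{2j}z^{2k}$, the mean of $\ln|x|$ is $S_i-S_{i+j+k+1}$. The same formula holds with the coordinates permuted. The mean of $z^{2k}$ with uniform weight is $1/(2k+1)$.

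For the quadrupole, $Z\propto3z^2-1$. The means of $\ln|xy|$ with weights $Z^2$ and $Y^2$ are
$$-\tfrac52\left(\tfrac95S_3-2S_2+S_1\right)=-\tfrac{41}{15},\qquad2(S_1-S_3)=-\tfrac{16}{15}.$$
Thus
$$\gamma_{\rm quadrupole}=-\tfrac23. \tag{27}$$

For the octupole, $Z\propto5z^3-3z$. The means of $\ln|xyz|$ with weights $Z^2$ and $Y^2$ are
$$-\tfrac74\left[\tfrac{25}7\left(2S_4+\tfrac17\right)-6\left(2S_3+\tfrac15\right)+3\left(2S_2+\tfrac13\right)\right]=-\tfrac{346}{105},\qquad3(S_1-S_4)=-\tfrac{71}{35}.$$
Thus
$$\gamma_{\rm octupole}=-\tfrac4{15}. \tag{28}$$

Both values are negative, so $Q_+[\chi]\le-c\epsilon$ for a suitable fixed $\theta$.

In each of the two classes, $T$ has exactly one negative eigenvalue. It comes from $9.87_0$ for the quadrupole and from $20.19_1$ for the octupole. Hence $E_+$ is the second eigenvalue of $L_+$. Let $\phi_1$ be the eigenfunction for that negative eigenvalue, extended by zero. Green's formula and Eq. (15) give $Q_+[\phi_1]\le-c$ and $Q_+[\phi_1,\chi]=O(\epsilon)$.

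For small $\epsilon$, the form $Q_+$ is therefore negative definite on the span of $\phi_1$ and $\chi$. By the min–max principle, $E_+<0$. This completes the proof of result 1.

## VI. Instability of the nodal planes

We return to the original units. Results 2 and 3 both come from the snake instability of a dark stripe [15]. Take a point $\mathbf r_0$ with $x>0$, $y=0$ and, in 3D, $z>0$. Consider two limits:

- $\mu\to\infty$ at fixed $\mathbf r_n=\mathbf r_0$, for the anti-Gaussian profile;
- $\mathbf r_n=n\mathbf r_0\to\infty$ at fixed $\mu$, for the algebraic profile.

In both, Eq. (8) bounds $\sqrt{\sigma(\mathbf r_n)/\mu}\;U(\mathbf r_n+\boldsymbol\xi/\sqrt\mu)$ on compact sets. Any local limit $w$ is a bounded solution of $-\nabla^2w=w-w^3$, odd in $\xi_2$ and nonnegative for $\xi_2>0$. It is nonzero, since otherwise Eq. (6) would fail on a large ball.

The bounded positive solution of this equation in a half-space, with zero boundary values, is unique [16]. Hence, locally with all derivatives,
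$$V/\mu\to\tanh^2(\xi_2/\sqrt2). \tag{29}$$

**Large $\mu$.** We work in the symmetry class of $\zeta=\partial_\varphi U$. In the half-lobe $K\cap\{\varphi<\pi/2m\}$ we have $L_+\zeta=0$, with $\zeta\ge0$ on the boundary. Testing with the negative part of $\zeta$ and using Eq. (6) gives $\zeta\ge0$. Thus $\zeta$ is the ground state of $L_+$ in its class, and $L_+>0$ on $\zeta^\perp$.

The limit of $L_-/\mu$ is $-\nabla^2-\mathrm{sech}^2(\xi_2/\sqrt2)$. It has the even generalized eigenfunction $\mathrm{sech}(\xi_2/\sqrt2)$, with eigenvalue $-1/2$. Cut this function off, place it at two different points $\mathbf r_0$, and extend by symmetry. For large $\mu$ this produces a two-dimensional space on which $Q_-<0$. Hence $Q_-[q]<0$ for some $q\perp\zeta$.

We now use a standard variational argument (cf. Ref. [17]). Minimize $Q_-[q]$ over $q\perp\zeta$ in this class, subject to $\langle L_+^{-1}q,q\rangle=1$. The constraint implies $\|q\|^2\le Q_+[q]^{1/2}$, so minimizing sequences are bounded in $X$. By compactness, the minimum $-\lambda^2<0$ is attained, and
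$$L_-q=-\lambda^2L_+^{-1}q+\mathrm{const}\cdot\zeta.$$
Then $p=L_-q/\lambda$ and $q$ solve Eq. (4) with $\lambda>0$. This proves result 2.

**Algebraic profiles.** Here $V$ is bounded by Eq. (8), so $X=H^1$. Rousset and Tzvetkov [18] proved that the linearization about the stripe $\tanh(\xi_2/\sqrt2)$ has a solution $e^{ik\xi_1}(p,q)(\xi_2)$, with $p,q\in H^2(\mathbb R)$ and an eigenvalue $\lambda_*$ of positive real part.

Multiply this solution by increasingly wide cutoffs, and center it at sufficiently distant points $\mathbf r_n$. By Eq. (29), we obtain approximate eigenvectors of problem (4) in $H^1\times H^1$. Thus $\mu\lambda_*$ belongs to the spectrum for every $\mu>0$, which proves result 3. This instability resides in the far tail of the soliton.

## VII. Conclusion

An anti-Gaussian repulsive nonlinearity, acting alone, supports spectrally stable 2D multipoles with up to 16 lobes, and spectrally stable 3D dipoles, quadrupoles and octupoles. At small $\mu$ the soliton creates a hard wall, whose spectrum has none of the resonances needed for an oscillatory instability. In 3D, the logarithmic response of the wall also stabilizes the degenerate modes that no symmetry protects. Stability is lost at large $\mu$, and it is absent for algebraic profiles.

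The results concern spectral stability; nonlinear stability is not proved. The proof gives no numerical value of $\mu_0$, so it need not conflict with the simulations of Ref. [6] at moderate $\mu$. The exponentially small norms in Eq. (20) may explain why the stable intervals were not seen there. We have not shown that condition (23) holds for every $m>8$. Settling this, locating the thresholds, and extending the method to vortex–antivortex multiplets are natural next steps.
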